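\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\DeclareMathOperator{\Cg}{Cg}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\MV}{MV}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bb}[1]{\mathbf{#1}}

\title{The exponent and the polynomial part of the free spectrum of a finite algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a finite algebra in a congruence modular variety, for example a finite group, ring, loop or lattice, and let $F_n(A)$ be the free algebra of rank $n$ in the variety it generates. We prove that $\log|F_n(A)|=\Theta(n^td^n)$, where $d$ is a positive integer and $t$ is a nonnegative integer or $-\frac12$. We compute $d$ and $t$ from the structure of $A$, using an analogue of the Kemer index defined by higher commutators. For nonassociative algebras over a finite field this solves a problem of Bahturin and Olshanskii. Modularity cannot be omitted: for a certain monoid of order $384$, the growth of $\log|F_n|$ is superpolynomial and subexponential.
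\end{abstract}

\section{Introduction}

Let $A$ be a finite algebra, that is, a finite set with at least two elements and a family of finitary operations. The free algebra $F_n(A)$ of rank $n$ in the variety generated by $A$ consists of the term operations $A^n\to A$. The sequence $|F_n(A)|$ is the \emph{free spectrum} of $A$. It counts the expressions in $n$ variables modulo the identities of $A$. We study
\[
\ell_n(A)=\log_2|F_n(A)|.
\]
Our main result concerns algebras in \emph{congruence modular} varieties. These include all algebras with lattice operations and all algebras with a \emph{Maltsev term}, that is, a term $m$ with $m(x,y,y)=x=m(y,y,x)$. Groups, rings, modules, loops and nonassociative linear algebras have such a term.

For a finite group, results of Higman \cite{Hig} and P.~M.~Neumann \cite{Neu} show that $\ell_n$ grows polynomially if the group is nilpotent and exponentially otherwise. Berman and Blok \cite{BB}, Hobby and McKenzie \cite[Chapter 12]{HM} and Berman \cite{Ber} obtained bounds and gap theorems for more general algebras. Kearnes \cite{Kea} extended the dichotomy to all finite algebras in congruence modular varieties. For Maltsev algebras, Aichinger and Mudrinski \cite{AM} described the polynomial case by the vanishing of Bulatov's higher commutators \cite{Bul}.

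These theorems do not determine the rate of growth in the exponential case. Bahturin and Olshanskii \cite{BO} recently considered finite dimensional, not necessarily associative algebras over $\mathbb F_q$. They proved that $\dim F_n(A)\ge cq^n$ for some $c>0$ when $A$ is not nilpotent, and asked the following.

\begin{problem}[{\cite[Problem 8]{BO}}]\label{prob}
Does $\lim_{n\to\infty}\sqrt[n]{\dim F_n(A)}$ exist for every such algebra?
\end{problem}

The corresponding questions for codimensions of affine associative PI algebras in characteristic zero are well understood. Giambruno and Zaicev \cite{GZ} proved that the exponent exists and gave a formula for it. Aljadeff, Janssens and Karasik \cite{AJK} then found the polynomial part. For a basic algebra with $l$ simple components and Kemer index $(d,s)$, the codimensions are $\Theta(n^{(l-d)/2+s}d^n)$. The Kemer index records that there are nonidentities alternating in arbitrarily many \emph{small} sets of size $d$ and in $s$, but no more, \emph{big} sets of size $d+1$. In their proof each big set is forced to contain exactly one radical value. The positions of these values can therefore be recognized, and they contribute the factor $n^s$.

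We carry this idea over to free spectra, with higher commutators (recalled in Section \ref{sec:index}) in place of alternation. For a congruence $\theta$ of $A$ let
\[
\cS_\theta=\{\alpha:\alpha\text{ is a congruence of }A\text{ and }\alpha\not\le\theta\}.
\]
Write $\theta^{(j)}$ for a list of $j$ copies of $\theta$, and $\cS^{(N)}$ for a list containing each member of a set $\cS$ exactly $N$ times.

\begin{definition}\label{def:index}
The congruence $\theta$ is \emph{$j$-admissible} if $[\theta^{(j)},\cS_\theta^{(N)}]\ne0$ for all $N\geq1$. The \emph{Kemer index} $\kappa_A=(d,s)$ is the lexicographically largest pair $(|A/\theta|,j)$ such that $\theta$ is $j$-admissible.
\end{definition}

In a congruence modular variety the order of the list is immaterial and the maximum exists (Corollary \ref{cor:index}).

\begin{theorem}\label{thm:A}
Let $A$ be a finite algebra in a congruence modular variety, and let $\kappa_A=(d,s)$. Then
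\[
\ell_n(A)=\Theta(n^td^n),
\]
where $t=s$ if $s>0$ or if $A$ has a Maltsev term, and $t\in\{0,-\frac12\}$ otherwise. In particular $\lim\sqrt[n]{\ell_n(A)}$ exists and is the integer $d$.
\end{theorem}

Theorem \ref{thm:main} specifies when $t=-\frac12$. We do not determine the constant factor in this generality. For groups, rings, loops and linear algebras we get a true asymptotic equivalence.

\begin{theorem}\label{thm:B}
Suppose that some binary term operation makes $A$ a quasigroup. Then there are real polynomials $p_1,\dots,p_d$ with $\deg p_d=s$ such that $\ell_n(A)=\sum_{j=1}^dp_j(n)j^n$ for all large $n$.
\end{theorem}

\begin{corollary}\label{cor:BO}
Let $A\neq0$ be a finite dimensional algebra over $\mathbb F_q$. Call an ideal $I$ admissible if there are nonzero products with arbitrarily many factors from each ideal not contained in $I$, simultaneously. Let $e$ be the largest codimension of an admissible ideal. Let $s$ be the largest integer such that, for some admissible $I$ of codimension $e$, all these products can be chosen with $s$ further factors from $I$. Then
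\[
\dim F_n(A)\sim Cn^sq^{en}\qquad\text{for some }C>0.
\]
Thus the limit in Problem \ref{prob} exists and equals $q^e$, as does the limit of $\dim F_{n+1}(A)/\dim F_n(A)$.
\end{corollary}

Finally, even the dichotomy between polynomial and exponential growth fails without modularity. We know of no earlier finite monoid with the following property.

\begin{theorem}\label{thm:C}
There are a monoid $M$ of order $384$ and constants $c,C>0$ such that, for all large $n$,
\[
\exp\Big(c\,\frac{(\log n)^2}{\log\log n}\Big)\le\ell_n(M)\le\exp\Big(C\,\frac n{\log n}\Big).
\]
\end{theorem}

Section \ref{sec:index} develops the Kemer index and computes it in examples. Section \ref{sec:proof} proves Theorem \ref{thm:A}, following the plan of \cite{AJK} but using none of its theorems. For the upper bound we reduce to pieces governed by a single congruence $\theta$, which plays the role of the radical. For the lower bound we build functions from small and big sets. Section \ref{sec:last} proves the remaining statements.

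\begin{notation}
A \emph{polynomial} of $A$ is a term operation in which some variables may have been replaced by constants. We write $\Cg(a,b)$ for the congruence generated by $(a,b)$, and $0$ for the equality relation. Tuples in $A^n$ are also called words. Constants implied by $O$ and $\Theta$ never depend on $n$.
\end{notation}

\section{The Kemer index}\label{sec:index}

Until Section \ref{sec:monoid}, $A$ is a finite algebra in a congruence modular variety.

\subsection{Preliminaries}

A \emph{retract} of $A$ is a set $U=e(A)$ with $|U|\ge2$, where $e$ is a unary polynomial with $e\circ e=e$. Let $P_n(U)$ be the set of $n$-ary polynomials of $A$ with values in $U$, so that $P_0(U)=U$. We call $U$
\begin{enumerate}
\item a \emph{Maltsev retract} if some polynomial restricts to a Maltsev operation on $U$;
\item a \emph{lattice retract} if $U=\{0,1\}$, meet and join on $U$ are restrictions of polynomials, and no unary polynomial interchanges $0$ and $1$.
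\end{enumerate}
Modularity is used only through the following fact from tame congruence theory.

\begin{theorem}[Hobby and McKenzie]\label{thm:HM}
If $a\ne b$ in $A$, there are a Maltsev or lattice retract $U$ and $g\in P_1(U)$ with $g(a)\ne g(b)$.
\end{theorem}

To extract this from \cite{HM}, choose a covering pair of congruences $\alpha\prec\beta$ with $(a,b)\in\beta\setminus\alpha$, and let $U$ be an $\langle\alpha,\beta\rangle$-minimal set. Theorem 2.8 there shows that $U$ is a retract and provides $g$. By Theorem 8.5, the type is $\mathbf 2$, $\mathbf 3$ or $\mathbf 4$ and $U$ has empty tail. By Lemmas 4.17 and 4.20, $U$ is a Maltsev retract in the first two cases and a lattice retract in the third.

Fix a family $\cU$ of Maltsev and lattice retracts such that the maps in $\bigcup_{U\in\cU}P_1(U)$ separate the points of $A$. If $A$ has a Maltsev term, take $\cU=\{A\}$. An operation $f$ is determined by its composites with these maps, and the constants in a polynomial can be replaced by $|A|$ new variables. Hence
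\begin{equation}\label{eq:local}
|F_n(A)|\le\prod_{U\in\cU}|P_n(U)|^{|P_1(U)|},\qquad |P_n(U)|\le|F_{n+|A|}(A)|.
\end{equation}

A \emph{side} is a pair $(\bb b,\bb a)$ of tuples over $A$ of equal length. It is an \emph{$\alpha$-side} if the tuples are coordinatewise congruent modulo $\alpha$. Pairs of elements are sides of length one. A list $\sigma$ of sides $(\bb b_1,\bb a_1),\dots,(\bb b_k,\bb a_k)$ spans a cube, whose $2^k$ vertices are obtained by choosing $\bb b_j$ or $\bb a_j$ for each $j$. The vertex $\bb a=(\bb a_1,\dots,\bb a_k)$ is the \emph{top}. The vertices given by the other $2^k-1$ choices are the \emph{lower vertices}.

We only need to know when Bulatov's commutator vanishes. By definition, $[\alpha_1,\dots,\alpha_k]=0$ if the following holds for every polynomial $p$ and all $\alpha_j$-sides $(\bb b_j,\bb a_j)$: if $p(\bb v,\bb b_k)=p(\bb v,\bb a_k)$ for every lower vertex $\bb v$ of the cube spanned by the first $k-1$ sides, then the same equality holds at its top. The commutator of the empty list is declared nonzero.

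\subsection{Commutators on a retract}

Fix a Maltsev retract $U$ with Maltsev polynomial $m$, and write $P_n=P_n(U)$. For a list $\sigma$ of $k$ sides, define a relation $R_n(\sigma)$ on $P_n$ as follows. It consists of the pairs
\[
\big(p(\bb a,\cdot),\,q(\bb a,\cdot)\big),
\]
where $p(\bb y_1,\dots,\bb y_k,\bb x)$ and $q(\bb y_1,\dots,\bb y_k,\bb x)$ are $U$-valued polynomials, $\bb x=(x_1,\dots,x_n)$, and $p(\bb v,\cdot)=q(\bb v,\cdot)$ for all lower vertices $\bb v$.

The next lemma adapts the calculus of absorbing polynomials and forks from \cite{AM,Opr}. See \cite{Moo} for the general theory in modular varieties.

\begin{lemma}\label{lem:R}
The following hold.
\begin{enumerate}
\item $R_n(\sigma)$ is a congruence of $(P_n,m)$. It does not depend on the order of the sides, and it can only decrease when a side is added. If $R_0(\sigma)=0$, then $R_n(\sigma)=0$.
\item If $(f,g)\in R_n(\sigma)$, there is a $U$-valued polynomial $r$ such that $r(\bb a,\cdot)=g$, and $r(\bb y_1,\dots,\bb y_k,\cdot)=f$ whenever $\bb y_j=\bb b_j$ for some $j$.
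\item Let $\sigma=(\sigma_1,\sigma')$, where $\sigma_1$ is an $\alpha$-side and the congruence $\alpha$ is generated by a set $\Gamma$ of pairs. Then $R_n(\sigma)\le\bigvee_{\gamma\in\Gamma}R_n(\gamma,\sigma')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The relation is reflexive and closed under $m$, hence is a congruence. Independence of the order is clear. To remove a side, substitute $\bb a_j$ for $\bb y_j$. For the last assertion, substitute constants for $\bb x$.

(2) Let $p,q$ give the pair $(f,g)$, and put $r_0=m(f,p,q)$. Then $r_0$ equals $f$ at the lower vertices and $g$ at the top. For $j=1,\dots,k$ put
\[
r_j=m\big(r_{j-1},\ r_{j-1}|_{\bb y_j=\bb b_j},\ f\big).
\]
At a vertex of the cube the middle argument equals $f$, so the values at the vertices do not change. By induction, $r_j=f$ whenever $\bb y_i=\bb b_i$ for some $i\le j$. Take $r=r_k$.

(3) Let $(f,g)$ and $r$ be as in (2), and let $\bb a'$ be the top of $\sigma'$. By the standard description of generated congruences, $\bb b_1$ is joined to $\bb a_1$ by a chain of steps $\{\bb h(u),\bb h(v)\}$, where $(u,v)\in\Gamma$ and $\bb h$ is a tuple of unary polynomials. For such a step, the polynomials $r(\bb h(u),\bb y',\bb x)$ and $r(\bb h(y),\bb y',\bb x)$ in the variables $(y,\bb y',\bb x)$ agree at all lower vertices of $((u,v),\sigma')$. Therefore
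\[
\big(r(\bb h(u),\bb a',\cdot),\ r(\bb h(v),\bb a',\cdot)\big)\in R_n((u,v),\sigma').
\]
These pairs join $r(\bb b_1,\bb a',\cdot)=f$ to $r(\bb a_1,\bb a',\cdot)=g$.
\end{proof}

For congruences $\alpha_1,\dots,\alpha_k$ of $A$ put
\[
[\alpha_1,\dots,\alpha_k]_n=\bigvee_\sigma R_n(\sigma),
\]
where the $j$th entry of $\sigma$ runs over the $\alpha_j$-sides. By Lemma \ref{lem:R}(3), it is enough to let that entry run over any set of pairs generating $\alpha_j$. So this bracket is symmetric, monotone and join distributive in its arguments. It vanishes if an argument is $0$, and it can only decrease when an argument is added. In particular, for any list $L$ of congruences,
\begin{equation}\label{eq:split}
[L,(\alpha\vee\beta)^{(2N)}]_n\le[L,\alpha^{(N)}]_n\vee[L,\beta^{(N)}]_n,
\end{equation}
since every term in the expansion of the left side contains $N$ copies of $\alpha$ or $N$ copies of $\beta$.

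We write $[L,\cS^{(\infty)}]_0\ne0$ if $[L,\cS^{(N)}]_0\ne0$ for all $N$. We call $\theta$ \emph{$j$-admissible for $U$} if $[\theta^{(j)},\cS_\theta^{(\infty)}]_0\ne0$, and \emph{admissible for $U$} if this holds with $j=0$.

\begin{lemma}\label{lem:prime}
If $[L,\cS^{(\infty)}]_0\ne0$, there is a congruence $\theta$ with $\cS\subseteq\cS_\theta$ and $[L,\cS_\theta^{(\infty)}]_0\ne0$. This $\theta$ is admissible for $U$.
\end{lemma}

\begin{proof}
Enlarge $\cS$ until it is maximal subject to $[L,\cS^{(\infty)}]_0\ne0$. Then $0\notin\cS$, and $\cS$ is upward closed by monotonicity. Let $\alpha,\beta\notin\cS$. By maximality, $[L,\cS^{(N)},\alpha^{(N)}]_0$ and $[L,\cS^{(N)},\beta^{(N)}]_0$ vanish for large $N$. If $\alpha\vee\beta$ belonged to $\cS$, then \eqref{eq:split} would give $[L,\cS^{(3N)}]_0=0$. So the complement of $\cS$ is a nonempty down-set closed under joins. If $\theta$ is its largest element, then $\cS=\cS_\theta$.
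\end{proof}

The total congruence is admissible for $U$, since $R_0(\emptyset)=U^2$. Suppose that $\theta$ is $j$-admissible for $U$ for every $j$. Lemma \ref{lem:prime}, applied to $\cS_\theta\cup\{\theta\}$, gives an admissible $\theta'$ with $\cS_\theta\cup\{\theta\}\subseteq\cS_{\theta'}$. This means $\theta'<\theta$. Hence $j$ is bounded for the admissible congruences of largest index, and we may define
\[
\kappa_U=\max\{(|A/\theta|,j):\theta\text{ is $j$-admissible for }U\}
\]
in the lexicographic order.

Now let $U$ be a lattice retract. Put $a\preceq b$ if $g(a)\le g(b)$ for all $g\in P_1(U)$. This quasi-order on $A$ is preserved by unary polynomials, so the associated equivalence relation $\theta_U$ is a congruence. Changing one variable at a time shows that every $U$-valued polynomial is monotone for $\preceq$. In particular, it depends only on the $\theta_U$-classes of its arguments. We set $\kappa_U=(|A/\theta_U|,0)$.

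\begin{lemma}\label{lem:comm}
For a list $L$ of congruences, $[L]\ne0$ if and only if $\cU$ contains a Maltsev retract on which $[L]_0\ne0$, or a lattice retract $U$ such that no member of $L$ is contained in $\theta_U$.
\end{lemma}

\begin{proof}
We may assume that $L=(\alpha_1,\dots,\alpha_k)$ with $k\ge1$. Suppose that $p$ violates the condition defining $[L]=0$. Choose $U\in\cU$ and $g\in P_1(U)$ separating the two unequal values. Then $gp(\bb y',\bb b_k)$ and $gp(\bb y',\bb y_k)$ agree at all lower vertices of the $k$-dimensional cube and differ at its top. If $U$ is a Maltsev retract, this says that $[L]_0\ne0$. If $U$ is a lattice retract and $\alpha_j\le\theta_U$, each of the two polynomials takes the same value at the top as at its neighbour in direction $j$. This is impossible.

Conversely, a polynomial which is constant on the lower vertices and has another value at the top shows that $[L]\ne0$. For a Maltsev retract, Lemma \ref{lem:R}(2) provides one. For a lattice retract, choose $(b_j,a_j)\in\alpha_j$ and $g_j\in P_1(U)$ with $g_j(b_j)=0$ and $g_j(a_j)=1$, and take $\bigwedge_jg_j(y_j)$.
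\end{proof}

\begin{corollary}\label{cor:index}
The vanishing of $[L]$ does not depend on the order of $L$, and $\kappa_A=\max_{U\in\cU}\kappa_U$.
\end{corollary}

\begin{proof}
The conditions in Lemma \ref{lem:comm} are symmetric. For $L=(\theta^{(j)},\cS_\theta^{(N)})$ they become stronger as $N$ grows. Since $\cU$ is finite, $\theta$ is $j$-admissible if and only if a single $U$ works for all $N$. For a lattice retract this means that $\theta\ge\theta_U$, with strict inequality if $j>0$. The largest pair $(|A/\theta|,j)$ obtained in this way is $\kappa_U$.
\end{proof}

\subsection{Examples}

\subsubsection{Linear algebras}\label{sec:linear}
Let $A$ be an algebra over $\mathbb F_q$, so that congruences correspond to ideals. Then $[I_1,\dots,I_k]\ne0$ if and only if there is a nonzero product, with some bracketing, having $k$ distinct factors in $I_1,\dots,I_k$ respectively and its other factors in $A$.

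Indeed, replacing these $k$ factors by variables gives a polynomial that vanishes at the lower vertices of a cube with sides $(0,a_j)$ and not at the top. Conversely, let the commutator be nonzero. The pairs $(0,a)$ with $a\in I_j$ generate the $j$th congruence. So Lemma \ref{lem:R}(2) gives, after subtracting a constant, a polynomial $r$ that vanishes whenever some $y_j=0$ and is nonzero at a point of $I_1\times\dots\times I_k$. By inclusion and exclusion, $r$ equals as a function the sum of its monomials that involve every $y_j$. One of these is nonzero at that point.

Thus $\kappa_A=(q^e,s)$ in the notation of Corollary \ref{cor:BO}.

\subsubsection{Associative algebras}
Let $A=(A_1\times\dots\times A_l)\oplus J$ be a Wedderburn--Malcev decomposition of an associative algebra over $\mathbb F_q$. An admissible ideal contains $J$, because $J$ is nilpotent. So it has the form $J\oplus\bigoplus_{i\notin T}A_i$. The ideals not contained in it are those containing the identity of some $A_i$ with $i\in T$. Hence it is admissible exactly when some nonzero product has a factor from each $A_i$, $i\in T$.

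Therefore $e$ is the maximum of $\sum_{i\in T}\dim A_i$ over these sets $T$, which is the formula of \cite{GZ}. The number $s$ is the largest number of radical factors in such a product, for $T$ attaining the maximum. For upper block triangular matrices with blocks of sizes $d_1,\dots,d_l$ we get $e=\sum d_i^2$ and $s=l-1$.

\subsubsection{Groups and lattices}
In the symmetric group $S_3$, iterated commutator words show that the alternating subgroup is $1$-admissible. Since this subgroup is abelian, any commutator containing it twice vanishes. Hence $\kappa=(2,1)$ and $\ell_n=\Theta(n2^n)$. The two-element lattice has $\kappa=(2,0)$ and $t=-\frac12$, in agreement with the classical estimates for Dedekind numbers.

\section{Proof of the main theorem}\label{sec:proof}

By \eqref{eq:local} it suffices to estimate $|P_n(U)|$ for each $U\in\cU$. In the first two subsections $U$ is a Maltsev retract, $\kappa_U=(d,s)$, and admissibility refers to $U$.

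\subsection{Upper bound}

For a congruence $\gamma$ of $(P_n,m)$, let $\|\gamma\|$ be the base $2$ logarithm of the size of its largest class. Congruences of a Maltsev algebra permute, so
\begin{equation}\label{eq:subadd}
\|\gamma\vee\gamma'\|\le\|\gamma\|+\|\gamma'\|.
\end{equation}
For $D\subseteq A$ put $\cC_D=\{\Cg(a,b):a,b\in D,\ a\ne b\}$.

\subsubsection{A reduction}

We first cut each word at the moment when $d$ different letters have appeared many times. Comparing functions in lexicographic order is a standard device for Maltsev algebras; see \cite{AMM}.

\begin{lemma}\label{lem:prefix}
For every $N\ge1$ there is a constant $C$ such that
\[
\log_2|P_n|\le C\sum_{k=0}^n\big(d-\tfrac12\big)^k\Big(1+\max_{|D|=d}\big\|[\cC_D^{(N)}]_{n-k}\big\|\Big)\qquad(n\ge1).
\]
\end{lemma}

\begin{proof}
Call a word \emph{rich} if there are $d$ distinct letters each occurring in it at least $dN$ times. In a word that is not rich, all but at most $dN|A|$ entries lie in a set of $d-1$ letters. So there are $O((d-\frac12)^k)$ such words of length $k$.

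Let $W$ consist of the rich words of length at most $n$ with no rich proper prefix, together with the words of length $n$ that are not rich. Removing the last letter from a member of $W$ gives a word that is not rich. Hence $W$ has $O((d-\frac12)^k)$ members of length $k$.

Order $A$ linearly and $A^n$ lexicographically. Every word in $A^n$ has exactly one prefix in $W$, so the sets $\bb uA^{n-|\bb u|}$ with $\bb u\in W$ partition $A^n$ into intervals. We specify $p\in P_n$ on these intervals in increasing order and count the choices at each step.

If $\bb u$ is not rich, its interval is a single point and there are at most $|A|$ choices. Let $\bb u$ be rich of length $k$, and let $D$ be a set of $d$ letters showing this. For each pair $b<a$ in $D$, select $N$ positions of $\bb u$ carrying $a$, never using a position twice. Let $\sigma$ be the resulting list of pairs $(b,a)$. Replacing $a$ by $b$ at a nonempty set of selected positions gives a word all of whose extensions precede the interval of $\bb u$. Thus, if $p,q\in P_n$ agree before this interval,
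\[
\big(p(\bb u,\cdot),q(\bb u,\cdot)\big)\in R_{n-k}(\sigma)\le[\cC_D^{(N)}]_{n-k}.
\]
So the choices at this step lie in a single class of the last congruence. Multiplying the numbers of choices proves the lemma.
\end{proof}

\subsubsection{The key lemma and the upper bound}

A \emph{transversal} of $\theta$ is a set $D$ meeting each $\theta$-class exactly once. Given $D$, we write $\bar a$ for the element of $D$ in the class of $a$. Letters outside $D$ correspond to the radical substitutions of \cite{AJK}.

\begin{lemma}\label{lem:key}
If $[L,\theta^{(j+1)}]_0=0$, then $\|[L]_n\|=O((n+1)^j|A/\theta|^n)$.
\end{lemma}

\begin{proof}
Fix a transversal $D$ of $\theta$. Let $X\subseteq A^n$ be the set of words with at most $j$ letters outside $D$, so that $|X|=O((n+1)^j|A/\theta|^n)$. The congruence $[L]_n$ is a join of congruences $R_n(\sigma)$, where $\sigma$ runs over a finite set of lists independent of $n$. By \eqref{eq:subadd}, it suffices to show that if $(f,g)\in R_n(\sigma)$ and $f|_X=g|_X$, then $f=g$.

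Suppose not, and let $p,q$ give the pair $(f,g)$. Among the words $\bb w$ with $f(\bb w)\ne g(\bb w)$, choose one with the fewest letters outside $D$. It has at least $j+1$ such letters. Select $j+1$ of their positions $i$, and let $\tau$ be the list of the pairs $(\bar w_i,w_i)\in\theta$. In $p$ and $q$, substitute $w_i$ for $x_i$ at all other positions.

Consider a lower vertex of the cube spanned by $(\sigma,\tau)$. If its $\sigma$-part is a lower vertex, the two polynomials agree there by the choice of $p$ and $q$. Otherwise their values are $f(\bb w')$ and $g(\bb w')$ for a word $\bb w'$ with fewer letters outside $D$ than $\bb w$, and again they agree. At the top they differ. Hence $R_0(\sigma,\tau)\ne0$, contradicting $[L,\theta^{(j+1)}]_0=0$.
\end{proof}

One set $D$ may be a transversal of several admissible congruences. The next lemma separates them, so that their contributions add.

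\begin{lemma}\label{lem:separate}
Let $|D|=d$ and let $\cS\supseteq\cC_D$ be a set of congruences. Then $\|[\cS^{(N)}]_n\|=O((n+1)^sd^n)$ for all sufficiently large $N$.
\end{lemma}

\begin{proof}
Let $\Adm(\cS)$ be the set of admissible $\theta$ with $\cS\subseteq\cS_\theta$. Such a $\theta$ separates the points of $D$ and has at most $d$ classes. So it has exactly $d$ classes, and $D$ is a transversal. We use induction on $|\Adm(\cS)|$. The bracket decreases with $N$, so it is enough to find one suitable $N$.

If $\Adm(\cS)$ is empty, Lemma \ref{lem:prime} gives $[\cS^{(N)}]_0=0$ for some $N$. Then $[\cS^{(N)}]_n=0$ for all $n$.

Suppose that $\Adm(\cS)=\{\theta\}$. If $[\theta^{(s+1)},\cS^{(\infty)}]_0\ne0$, the congruence supplied by Lemma \ref{lem:prime} must be $\theta$ itself. Then $\theta$ is $(s+1)$-admissible, contrary to the definition of $s$. Hence $[\theta^{(s+1)},\cS^{(N)}]_0=0$ for some $N$, and Lemma \ref{lem:key} applies.

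Finally, let $\theta_1\ne\theta_2$ belong to $\Adm(\cS)$. They have the same number of classes, so $\theta_1\vee\theta_2$ has fewer than $d$ classes. It therefore contains a member of $\cC_D$. Monotonicity and \eqref{eq:split} give
\[
[\cS^{(3N)}]_n\le[\cS^{(N)},(\theta_1\vee\theta_2)^{(2N)}]_n\le[\cS^{(N)},\theta_1^{(N)}]_n\vee[\cS^{(N)},\theta_2^{(N)}]_n.
\]
Since $\theta_i\notin\cS_{\theta_i}$, the set $\Adm(\cS\cup\{\theta_i\})$ is a proper subset of $\Adm(\cS)$. The induction hypothesis and \eqref{eq:subadd} finish the proof.
\end{proof}

\begin{theorem}[Upper bound]\label{thm:upper}
$\log_2|P_n(U)|=O(n^sd^n)$.
\end{theorem}

\begin{proof}
Choose $N$ so that Lemma \ref{lem:separate} holds for $\cS=\cC_D$ and every $D$ of size $d$. By Lemma \ref{lem:prefix},
\[
\log_2|P_n|=O\Big((n+1)^sd^n\sum_{k\ge0}\big(1-\tfrac1{2d}\big)^k\Big),
\]
and the series converges.
\end{proof}

\subsection{Lower bound}

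Fix an $s$-admissible congruence $\theta$ with $d$ classes, and a transversal $D$. Our small sets are copies of $D$, and our big sets have the form $D\cup\{e\}$ with $e\notin D$. Each big set contains exactly one $\theta$-related pair of distinct elements. As in \cite{AJK}, this lets the big sets detect the positions of the exceptional letters.

\begin{theorem}[Lower bound]\label{thm:lower}
For $n\ge\max(s,1)$ we have $\log_2|P_n(U)|\ge\binom nsd^{n-s}$.
\end{theorem}

\begin{proof}
Let $\rho$ be the list containing each ordered pair in $A^2\setminus\theta$ exactly $n$ times. Each of these pairs generates a member of $\cS_\theta$, and $\theta$ is generated by the pairs $(\bar e,e)$ with $e\notin D$. Since $[\theta^{(s)},\cS_\theta^{(n|A|^2)}]_0\ne0$, Lemma \ref{lem:R} gives $e_1,\dots,e_s\notin D$ such that
\[
R_0(\tau,\rho)\ne0,\qquad\text{where }\tau=\big((\bar e_1,e_1),\dots,(\bar e_s,e_s)\big).
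\]
By Lemma \ref{lem:R}(2) there are $o\ne c$ in $U$ and a $U$-valued polynomial $r$, with one variable for each entry of $(\tau,\rho)$, having two properties. It equals $c$ at the top, and it equals $o$ whenever the variable of some entry $(b,a)$ takes the value $b$.

Let $X\subseteq A^n$ be the set of words whose letters outside $D$, read from left to right, are exactly $e_1,\dots,e_s$. Then $|X|=\binom nsd^{n-s}$. Fix $\bb w\in X$. To position $i$ attach the pairs
\[
(b,w_i),\qquad b\in D\setminus\{w_i\}.
\]
If $w_i\in D$, none of these lies in $\theta$. If $w_i$ is the exceptional letter $e_j$, exactly one does, namely $(\bar e_j,e_j)$. So the attached pairs can be assigned to distinct entries of $(\tau,\rho)$ equal to them.

In $r$, substitute $x_i$ for every variable assigned to position $i$, and give the unused variables their values at the top. This yields $\delta_{\bb w}\in P_n$ with
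\[
\delta_{\bb w}(\bb w)=c,\qquad\delta_{\bb w}(\bb x)=o\quad\text{if }x_i\in D\setminus\{w_i\}\text{ for some }i.
\]

Let $\bb x\in X$ and $\delta_{\bb w}(\bb x)\ne o$. Then $x_i\notin D$ at each of the $s$ exceptional positions of $\bb w$. These are therefore all the exceptional positions of $\bb x$, and the two words agree there. At any other position $x_i\in D$, which forces $x_i=w_i$. Thus $\delta_{\bb w}=o$ on $X\setminus\{\bb w\}$.

If $f\in P_n$ and $f(\bb w)=o$, then $m(f,o,\delta_{\bb w})$ takes the value $c$ at $\bb w$ and agrees with $f$ on the rest of $X$. Starting from the constant $o$, we obtain every function $X\to\{o,c\}$ as the restriction of a member of $P_n$.
\end{proof}

\subsection{Lattice retracts and conclusion}

Lattice retracts lead to Dedekind's problem. Their use for lower bounds goes back to \cite[Chapter 12]{HM} and \cite{Ber}. For the upper bound we use Hansel's theorem \cite{Han}: there are at most $3^{\binom k{\lfloor k/2\rfloor}}$ monotone Boolean functions of $k$ variables.

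\begin{lemma}\label{lem:lattice}
If $U$ is a lattice retract and $d=|A/\theta_U|$, then $\log_2|P_n(U)|=\Theta(n^{-1/2}d^n)$.
\end{lemma}

\begin{proof}
Let $Q=A/\theta_U$, ordered by $\preceq$. The indicator function of $\{x:x\succeq a\}$ is the meet of all $g\in P_1(U)$ with $g(a)=1$. Taking meets and joins, we see that $P_n(U)$ is the set of all monotone maps $Q^n\to\{0,1\}$.

Choose a strictly increasing map $h:Q\to\Z$. By Chebyshev's inequality, for at least half of the words in $Q^n$ the sum $\sum_ih(x_i)$ lies in a fixed interval of length $O(\sqrt n)$. So some level set of this sum has at least $cd^n/\sqrt n$ elements, with $c>0$ independent of $n$. It is an antichain, so every $\{0,1\}$-valued function on it has a monotone extension. This gives the lower bound.

No unary polynomial interchanges $0$ and $1$, and the retraction onto $U$ separates them. So they form a two-element chain in $Q$. Partition $Q^n$ into Boolean cubes by fixing the positions and values of all letters outside this chain. There are $\binom nk(d-2)^{n-k}$ cubes of dimension $k$. Hansel's theorem gives
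\[
\log_2|P_n(U)|=O\Big(\sum_k\binom nk(d-2)^{n-k}\frac{2^k}{\sqrt{k+1}}\Big)=O\big(d^n\,\mathbb E[(K+1)^{-1/2}]\big),
\]
where $K$ is binomial with parameters $n$ and $2/d$. Finally,
\[
\mathbb E[(K+1)^{-1/2}]^2\le\mathbb E[(K+1)^{-1}]\le\frac d{2(n+1)}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $\kappa_A=(d,s)$. If $\kappa_U=\kappa_A$ for some Maltsev retract $U\in\cU$, then $\ell_n(A)=\Theta(n^sd^n)$. Otherwise $s=0$ and $\ell_n(A)=\Theta(n^{-1/2}d^n)$.
\end{theorem}

\begin{proof}
Theorems \ref{thm:upper} and \ref{thm:lower} and Lemma \ref{lem:lattice} give the order of growth of $\log_2|P_n(U)|$ for every $U\in\cU$. These orders are unchanged by a bounded shift of $n$. By \eqref{eq:local}, $\ell_n(A)$ has the largest of them. Corollary \ref{cor:index} identifies it.
\end{proof}

Theorem \ref{thm:A} follows, since $\cU=\{A\}$ when $A$ has a Maltsev term.

\section{Exact growth and intermediate growth}\label{sec:last}

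\subsection{Algebras with a quasigroup operation}

The argument below combines the monotonicity of forks, due to Aichinger, Mayr and McKenzie \cite{AMM}, with the counting of ordered languages used by Sam and Snowden \cite{SS}. By itself it shows that the limit in Problem \ref{prob} exists. Theorem \ref{thm:A} is what identifies the leading term.

\begin{proof}[Proof of Theorem \ref{thm:B}]
By finiteness the two divisions of the quasigroup are term operations. So $m(x,y,z)=(x/(y\backslash y))\cdot(y\backslash z)$ is a Maltsev term. Translations show that the classes of any congruence of a subalgebra all have the same size.

Order $A^n$ lexicographically. For $\bb a\in A^n$ put
\[
\varphi(\bb a)=\{(p(\bb a),q(\bb a)):p,q\in F_n(A)\text{ agree at all words preceding }\bb a\}.
\]
This is a reflexive compatible relation, hence a congruence, on the subalgebra generated by the letters of $\bb a$. Let $\nu(\bb a)$ be the size of its classes. Given $f\in F_n(A)$, the term operations that agree with $f$ before $\bb a$ take at $\bb a$ exactly the values in the class of $f(\bb a)$. Indeed, if $p,q$ are as above and $p(\bb a)=f(\bb a)$, then $m(f,p,q)$ is such an operation and has value $q(\bb a)$. Therefore $|F_n(A)|=\prod_{\bb a}\nu(\bb a)$, and
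\begin{equation}\label{eq:exact}
\ell_n(A)=\sum_{k=2}^{|A|}\log_2\Big(\frac k{k-1}\Big)\,|X_k\cap A^n|,\qquad X_k=\{\bb a:\nu(\bb a)\ge k\}.
\end{equation}

Suppose that $a_i=a_j$ with $i<j$, and let $\bb a'$ be obtained by deleting $a_j$. The map $A^{n-1}\to A^n$ that inserts a copy of $x_i$ at position $j$ is strictly increasing and sends $\bb a'$ to $\bb a$. Composing with it gives $\varphi(\bb a)\subseteq\varphi(\bb a')$. So $X_k$ is closed under deleting a letter that has occurred earlier.

Fix the sequence $c_1,\dots,c_l$ of distinct letters of a word, in order of first occurrence. The word then has the form $c_1\bb w_1\cdots c_l\bb w_l$ with $\bb w_i\in\{c_1,\dots,c_i\}^*$. Encode it by $\bb w_1\cdots\bb w_l$, tagging each letter of $\bb w_i$ with $i$. The encoding is injective, and the codes of the words in $X_k$ form a language closed under taking subsequences.

By Higman's lemma \cite{Hig52}, such a language is defined by finitely many forbidden subsequences. It is recognized by the automaton that records, for each forbidden word, its longest prefix seen so far as a subsequence. This automaton has no cycles except loops. Its transition matrix is thus triangular, with nonnegative integers on the diagonal. Hence, for large $n$, the number of accepted words of length $n$ is a finite sum of terms $p(n)j^n$, with $p$ a polynomial and $j$ a positive integer.

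Summing over the finitely many sequences $c_1,\dots,c_l$ and using \eqref{eq:exact}, we get such an expression for $\ell_n(A)$. By Theorem \ref{thm:A}, its largest base is $d$ and the corresponding polynomial has degree $s$.
\end{proof}

For an algebra over $\mathbb F_q$, addition is a quasigroup operation and $\dim F_n(A)=\ell_n(A)/\log_2q$. So Corollary \ref{cor:BO} follows from Theorem \ref{thm:B} and Section \ref{sec:linear}.

\subsection{A monoid of intermediate growth}\label{sec:monoid}

A \emph{matching vector family} of size $k$ in $\Z_6^n$ consists of vectors $u_1,\dots,u_k$ and $v_1,\dots,v_k$ such that $\langle u_i,v_j\rangle=0$ exactly when $i=j$. Let $\MV(n)$ be the largest possible size. There are constants $c,C>0$ such that, for large $n$,
\begin{equation}\label{eq:MV}
\exp\big(c(\log n)^2/\log\log n\big)\le\MV(n)\le\exp(Cn/\log n).
\end{equation}
The lower bound is due to Grolmusz \cite{Gro}. Bhowmick, Dvir and Lovett \cite{BDL} derived the upper bound from the polynomial Freiman--Ruzsa conjecture for groups of bounded torsion, which was proved by Gowers, Green, Manners and Tao \cite{GGMT}.

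\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $M$ consist of the pairs $(X,g)$ with $X\subseteq\Z_6$ and $g\in\Z_6$, with the product
\[
(X,g)(Y,h)=\big(X\cup(g+Y),\,g+h\big).
\]
It is a monoid of order $2^6\cdot6=384$. By \eqref{eq:MV} it suffices to prove that
\[
\MV(n-1)\le\ell_n(M)=O\big(n^2\MV(n+1)\big).
\]

Take a matching vector family $u_1,\dots,u_k,v_1,\dots,v_k$ in $\Z_6^{n-1}$. Write $x^u=x_1^{u(1)}\cdots x_{n-1}^{u(n-1)}$, with exponents reduced to $\{0,\dots,5\}$. For $I\subseteq\{1,\dots,k\}$ consider the word $\prod_{i\in I}x^{u_i}x_nx^{-u_i}$. Evaluate it at $x_l=(\emptyset,v_j(l))$ for $l<n$ and $x_n=(\{0\},0)$. The first component of the value is $\{\langle u_i,v_j\rangle:i\in I\}$, which contains $0$ exactly when $j\in I$. So these $2^k$ words define distinct operations. This proves the lower bound.

Let $H(n)$ be the number of subsets of $\Z_6^n$ that are unions of sets $u^\perp=\{v:\langle u,v\rangle=0\}$. Suppose these unions shatter $\{v_1,\dots,v_k\}$. Then for each $i$ some $u_i^\perp$ contains $v_i$ and no other $v_j$, so $k\le\MV(n)$. The Sauer--Shelah lemma gives $H(n)\le(6^n+1)^{\MV(n)}$.

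Now take a word $x_{i_1}\cdots x_{i_l}$ in $n$ variables. Let $z_j\in\Z_6^n$ count modulo $6$ the occurrences of each variable among its first $j-1$ letters. At $x_i=(X_i,g_i)$ the word has the value
\[
\Big(\bigcup_{j=1}^l\big(\langle z_j,\bb g\rangle+X_{i_j}\big),\ \langle z_{l+1},\bb g\rangle\Big).
\]
So the operation it defines is determined by $z_{l+1}$ and the $6n$ sets
\[
\{\bb g\in\Z_6^n:\langle z_j,\bb g\rangle=a\text{ for some $j$ with }i_j=i\},\qquad1\le i\le n,\quad a\in\Z_6.
\]
Each of these is the intersection of $\Z_6^n\times\{1\}$ with a union of sets $(z_j,-a)^\perp\subseteq\Z_6^{n+1}$. Hence $|F_n(M)|\le6^nH(n+1)^{6n}$, which gives the upper bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMM} E. Aichinger, P. Mayr and R. McKenzie, \emph{On the number of finite algebraic structures}, J. Eur. Math. Soc. 16 (2014).

\bibitem{AM} E. Aichinger and N. Mudrinski, \emph{Some applications of higher commutators in Mal'cev algebras}, Algebra Universalis 63 (2010).

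\bibitem{AJK} E. Aljadeff, G. Janssens and Y. Karasik, \emph{The polynomial part of the codimension growth of affine PI algebras}, Adv. Math. 309 (2017).

\bibitem{BO} Y. Bahturin and A. Olshanskii, \emph{Locally finite varieties of nonassociative algebras}, arXiv:2603.09655 (2026).

\bibitem{Ber} J. Berman, \emph{Free spectra gaps and tame congruence types}, Internat. J. Algebra Comput. 5 (1995).

\bibitem{BB} J. Berman and W. J. Blok, \emph{Free spectra of nilpotent varieties}, Algebra Universalis 24 (1987).

\bibitem{BDL} A. Bhowmick, Z. Dvir and S. Lovett, \emph{New bounds for matching vector families}, SIAM J. Comput. 43 (2014).

\bibitem{Bul} A. Bulatov, \emph{On the number of finite Mal'tsev algebras}, Contributions to General Algebra 13 (2001).

\bibitem{GZ} A. Giambruno and M. Zaicev, \emph{On codimension growth of finitely generated associative algebras}, Adv. Math. 140 (1998).

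\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners and T. Tao, \emph{Marton's conjecture in abelian groups with bounded torsion}, arXiv:2404.02244 (2024).

\bibitem{Gro} V. Grolmusz, \emph{Superpolynomial size set-systems with restricted intersections mod 6 and explicit Ramsey graphs}, Combinatorica 20 (2000).

\bibitem{Han} G. Hansel, \emph{Sur le nombre des fonctions bool\'eennes monotones de $n$ variables}, C. R. Acad. Sci. Paris 262 (1966).

\bibitem{Hig52} G. Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) 2 (1952).

\bibitem{Hig} G. Higman, \emph{The orders of relatively free groups}, Proc. Internat. Conf. Theory of Groups (Canberra, 1965), Gordon and Breach, 1967.

\bibitem{HM} D. Hobby and R. McKenzie, \emph{The Structure of Finite Algebras}, Contemp. Math. 76, Amer. Math. Soc., 1988.

\bibitem{Kea} K. A. Kearnes, \emph{Congruence modular varieties with small free spectra}, Algebra Universalis 42 (1999).

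\bibitem{Moo} A. Moorhead, \emph{Higher commutator theory for congruence modular varieties}, J. Algebra 513 (2018).

\bibitem{Neu} P. M. Neumann, \emph{Some indecomposable varieties of groups}, Quart. J. Math. Oxford (2) 14 (1963).

\bibitem{Opr} J. Opr\v{s}al, \emph{A relational description of higher commutators in Mal'cev varieties}, Algebra Universalis 76 (2016).

\bibitem{SS} S. V. Sam and A. Snowden, \emph{Gr\"obner methods for representations of combinatorial categories}, J. Amer. Math. Soc. 30 (2017).

\end{thebibliography}

\end{document}
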